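\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\def\M{\overline{M}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cG{\mathcal{G}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{Effective boundaries and the fibrations of $\M_{0,n}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\textbf{Introduction}}

This paper is about the fibrations of the moduli space $\M_{0,n}$ of stable $n$-pointed rational curves, and more generally about its nef divisors which are not big. By a {\sl fibration} we mean a morphism $f$ onto a projective variety $Y$ of smaller dimension with $f_*\mathcal O=\mathcal O_Y$. For $g\geq 2$, every fibration of $\M_{g,n}$ factors through a forgetful map (cf. \cite{GKM}, Corollary 0.10). In genus $0$ several forgetful maps can be independent, and Bruno and Mella conjectured that every fibration factors through a product of them (cf. \cite{BM2}).

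For $S\subset[n]=\{1,\ldots,n\}$ let $\pi_S:\M_{0,n}\to\M_S$ be the map which keeps the markings in $S$. A family $\cS$ of subsets of size at least $4$ is {\sl admissible} if
$$\Bigl|\bigcup_{S\in\cS'}S\Bigr|-3>\sum_{S\in\cS'}(|S|-3)\quad\text{for all }\cS'\subset\cS\text{ with }|\cS'|\geq2.$$
We shall see that $\pi_\cS=\prod_{S\in\cS}\pi_S$ is then surjective with connected fibres. We call a divisor {\sl standard} if it is of the form $\sum_{S\in\cS}\pi_S^*D_S$, with $\cS$ admissible and each $D_S$ big and nef. We call a fibration {\sl standard} if it is the composition of some such $\pi_\cS$ with a product of birational morphisms $\M_S\to Y_S$. In its precise form, the conjecture says that all fibrations are standard.

Farkas and Gibney classified the fibrations of $\M_{0,5}$ and $\M_{0,6}$ by writing each nef divisor explicitly as an {\sl effective boundary}, that is, a nonnegative combination of boundary divisors (cf. \cite{FG}). Our first result is that, for every $n$, the mere existence of such expressions is enough. A {\sl boundary restriction} of $D$ is its pullback under a map $\M_{0,m}\to\M_{0,n}$, $m\leq n$, which attaches fixed tails.

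\begin{theorem}\label{main}
Let $D$ be a nef divisor on $\M_{0,n}$. If $D$ and its boundary restrictions are effective boundaries, then $D$ is standard. Every fibration defined by such a divisor is standard.
\end{theorem}

These are the {\sl stratally effective boundary} divisors of \cite{Fe}. They include every divisor having a base point free linear system spanned by members supported on the boundary. The family $\cS$ is unique, and it can be read off from the nonzero coefficients of $D$ in one fixed basis of the Picard group. Thus the theorem gives a combinatorial formula for the numerical dimension $\nu(D)$, and in particular a criterion for bigness (see the end of Section 6).

In the following range no hypothesis is needed.

\begin{theorem}\label{small}
A nef divisor $D$ on $\M_{0,n}$ is standard if $n\leq8$ or if $\nu(D)\leq4$. Hence all fibrations of $\M_{0,8}$ are standard, and so are all fibrations of any $\M_{0,n}$ over a variety of dimension at most $4$.
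\end{theorem}

Bruno and Mella proved their conjecture for $n\leq7$, for targets of dimension at most $2$, and when the general fibre is a linear space in a Kapranov model (cf. \cite{BM1}, \cite{BM2}).

Both theorems follow from a statement about arbitrary nef divisors, which reduces the whole problem to fibrations by curves of a special kind.

\begin{theorem}\label{reduction}
A nef divisor on $\M_{0,n}$ which is not standard has a boundary restriction $D$ to some $\M_{0,m}$, $m\geq9$, such that $\nu(D)=m-4$ and $E\cdot D^{m-4}>0$ for every nonzero nef effective boundary $E$.

Consequently, all fibrations of all the spaces $\M_{0,n}$ are standard if and only if, for each fibration of $\M_{0,m}$ by curves with $m\geq9$, at least one cross-ratio is constant on the general fibre.
\end{theorem}

We do not prove the conjecture in full, because we cannot exclude the divisors described in Theorem \ref{reduction}. We know no example of one. Such a divisor is not an effective boundary, and Pixton found a nef divisor on $\M_{0,12}$ with this last property (cf. \cite{P}). Alexeev has recently shown that for large $n$ the nef cone is not cut out by the $F$-curves (cf. \cite{A}). Our arguments require no description of the nef cone.

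The proof of Theorem \ref{reduction} goes as follows. After adding cross-ratio classes we may assume that the fibres are curves. An effective boundary gives a degenerate fibre whose components lie in boundary divisors. By induction each component is obtained by fixing cross-ratios, some of which involve the node. We follow these cross-ratios from one component to the next. The main point, Proposition \ref{runs}, is that a marking which disappears behind the node can only come back as the same marking. The cross-ratios therefore extend to functions on $\M_{0,n}$ which are constant on the whole fibre.

Restricting a fibration to the boundary is an idea of \cite{GKM} and \cite{BM2}, and the admissibility inequalities appear in \cite{BM2}. The basis we use is due to Fakhruddin \cite{Fak}; it was applied to contractions of $\M_{0,n}$ by Choi \cite{C}. The bound $m\geq9$ rests on the theorem of Fedorchuk and Mellit that nef divisors on $\M_{0,8}$ are effective boundaries (cf. \cite{FM}, Theorem 1.3).

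\section{\textbf{Generalities on divisors}}

We work over $\mathbb C$ with real numerical classes, and we put $N=n-3$. We often write $s$ for the set $\{s\}$.

A boundary divisor is a product $\Delta_I=\M_{I\cup x}\times\M_{I^c\cup x}$, where $x$ always denotes the node. The restriction of $D$ to $\Delta_I$ is the sum of classes $D[I]$ and $D[I^c]$ on the two factors, and these are boundary restrictions of $D$.

Let $|S|\geq4$. We say that $I$ {\sl splits} $S$ if $|S\cap I|\geq2$ and $|S\setminus I|\geq2$. In that case $\pi_S$ maps $\Delta_I$ into the boundary. Otherwise we have, say, $|S\setminus I|\leq1$. Replacing the point of $S\setminus I$, if there is one, by $x$ gives a subset of $I\cup x$, the {\sl trace} of $S$. On $\Delta_I$ the map $\pi_S$ is the forgetful map to the trace.

For a quadruple $Q=\{a,b,c,d\}$ let $H_Q$ be the pullback of a point of $\M_Q$. Then $H_Q^2=0$ and (cf. \cite{Ke})
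\begin{equation}\label{keel}
H_Q=\sum_{a,b\in I,\ c,d\notin I}\Delta_I .
\end{equation}

The classes of $F$-curves correspond to partitions of $[n]$ into four nonempty parts, and they span the space of $1$-cycles. For each $T\subset[n]$ of even size at least $4$ there is a class $\lambda_T$ which has degree $1$ on an $F$-curve if $T$ meets each of the four parts in an odd number of points, and degree $0$ otherwise. These are the level one $\mathfrak{sl}_2$ conformal block divisors, and they form a basis (cf. \cite{Fak}, Theorem 4.3). The degrees show that $\pi_S^*\lambda_T=\lambda_T$ for $T\subset S$. They also show that $\lambda_T[I]=\lambda_{T'}$, where $T'$ is whichever of $T\cap I$ and $(T\cap I)\cup x$ has even size, and $\lambda_{T'}=0$ if $|T'|\leq2$.

\begin{definition}
Let $D=\sum d_T\lambda_T$. A {\sl term} of $D$ is a set $T$ with $d_T\neq0$. For disjoint $A_1,\ldots,A_k\subset[n]$ with $k\geq3$, the bracket $\br{A_1,\ldots,A_k}$ is the sum of the $d_T$ for which every $|T\cap A_i|$ is odd. For $|U|\geq3$ we write $\sigma(U)=\sum_{T\supset U}d_T$ for the bracket of the elements of $U$.
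\end{definition}

A bracket can be computed from $D[I]$ whenever each $A_i$ either contains $I^c$ or is disjoint from it. Directly from the definition,
\begin{equation}\label{union}
\br{A\cup B,\ldots}=\br{A,\ldots}+\br{B,\ldots}-2\br{A,B,\ldots}.
\end{equation}
Expanding $\br{A,B,C,C'}$ in two ways gives
\begin{multline}\label{six}
\br{A,B,C\cup C'}+\br{A,C,C'}+\br{B,C,C'}\\
=\br{A,B,C}+\br{A,B,C'}+\br{A\cup B,C,C'}.
\end{multline}
The number $\br{A,B,C}$ is the degree of $D$ on the $F$-curve with parts $A$, $B$, $C$ and $(A\cup B\cup C)^c$, and it is zero if one of these is empty. So for nef $D$ all triple brackets are nonnegative.

The {\sl rank} $\rk\cT$ of a family $\cT$ of sets of size at least $4$ is the dimension of the image of $\prod_{T\in\cT}\pi_T$. Being a transcendence degree, it is a submodular function of $\cT$.

\begin{lemma}\label{rank}
1. For every $\cT$ there is an admissible $\cS$ with $\rk\cT=\sum_{S\in\cS}(|S|-3)$, whose members are the unions of the classes of a partition of $\cT$.

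2. If $\cS$ is admissible then $\pi_\cS$ is surjective. Adding to $\cS$ a set which lies in none of its members increases the rank.
\end{lemma}

\begin{proof}
The cross-ratios of $n-3$ quadruples are algebraically independent if and only if any $j\geq1$ of the quadruples cover at least $j+3$ points (cf. \cite{BELL}, Theorem A). The sets of quadruples satisfying these inequalities are the independent sets of a matroid of rank $n-3$, which is therefore the algebraic matroid of the cross-ratios. In it, the rank of a set $\mathcal Q$ is the minimum of $\sum_i(|\bigcup\mathcal Q_i|-3)$ over all partitions $\{\mathcal Q_i\}$ of $\mathcal Q$ (cf. \cite{E}).

Let $\mathcal Q$ consist of the quadruples contained in members of $\cT$, and take a minimizing partition with as few classes as possible. The unions of its classes form an admissible family, so two of them share at most two points. Quadruples sharing three points thus lie in the same class, and hence so do all quadruples of a given $T$. This proves the first part.

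For the second, apply the first part to a family $\cT\supset\cS$, obtaining $\cS'$. For $S'\in\cS'$ we have $|S'|-3\geq\sum_{S\in\cS,\,S\subset S'}(|S|-3)$, with equality only if $S'\in\cS$. Both claims follow by summing over $S'$.
\end{proof}

We write $\rk D$ for the rank of the family of terms of $D$.

\begin{lemma}\label{standard}
A nef divisor satisfies $\nu(D)\leq\rk D$, with equality if and only if it is standard. The admissible family of a standard divisor is unique, and a sum of standard divisors is standard.
\end{lemma}

\begin{proof}
Apply Lemma \ref{rank} to the terms. Then $D$ is the pullback of a nef class under a surjection $\pi_\cS$ whose target has dimension $\rk D$. Hence $\nu(D)\leq\rk D$, and equality means that this class is big. Conversely, if $D$ is standard with family $\cS$ then $\rk D\leq\rk\cS=\nu(D)$.

Let $D,D'$ be standard with families $\cS,\cS'$. The image of $\pi_\cS\times\pi_{\cS'}$ dominates both targets, so $D+D'$ comes from a big class on it. Thus $\nu(D+D')=\rk(\cS\cup\cS')\geq\rk(D+D')$. Taking $D'=D$ and using Lemma \ref{rank} gives uniqueness.
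\end{proof}

If $D$ is standard with family $\cS$, we call a set {\sl rigid} if it lies in a member of $\cS$ or has at most three elements. Terms are rigid, and so is the union of two rigid sets sharing three points. For a rigid quadruple $Q$ we have $H_Q\cdot D^{\nu(D)}=0$.

By submodularity, there is a finest partition of the terms of any divisor $D$ into classes whose ranks add up to $\rk D$.

\begin{definition}
The unions of these classes are the {\sl pieces} of $D$. A set $\cG$ of pieces with union $U$ is {\sl tight} if $|U|-3=\sum_{V\in\cG}(|V|-3)$.
\end{definition}

By Lemma \ref{rank}, the class with union $V$ has rank $|V|-3$, and the pieces of a standard divisor are rigid. Ranks add over any set of classes, so:
\begin{equation}\label{tight}
\text{a piece outside a tight set $\cG$ meets $\textstyle\bigcup\cG$ in at most $3$ points.}
\end{equation}
In particular two pieces share at most three points.

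\begin{lemma}\label{trace}
Let $D$ be standard and suppose that $D^{\nu(D)}\cdot\Delta_K\neq0$. Then $K$ splits no rigid set. Taking traces is a bijection, preserving coefficients, from the terms of $D$ to those of $D[K]$ and $D[K^c]$ together. It is also a bijection on pieces.
\end{lemma}

\begin{proof}
The hypothesis says that $\Delta_K$ surjects onto the target of $\pi_\cS$, which gives the first claim. Two terms with the same trace share three points, so they lie in one member $S$ of $\cS$. Since $S$ is in bijection with its trace, they are equal. Finally, a product of forgetful maps to terms has the same image on $\Delta_K$ as on $\M_{0,n}$. So taking traces preserves all ranks, and hence the pieces.
\end{proof}

\section{\textbf{The products of forgetful maps}}

In this section $\cS$ is admissible, $X=\M_{0,n}$, $B=\prod_{S\in\cS}\M_S$ and $\pi=\pi_\cS$. A boundary divisor is {\sl horizontal} if it dominates $B$. It then splits no member of $\cS$, so the restriction of $\pi$ to it is a product $X_1\times X_2\to B_1\times B_2$. Here each $\M_S$ is a factor of $B_1$ or of $B_2$.

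\begin{lemma}\label{separate}
Let $Z\subsetneq B$ be irreducible and closed. Suppose that for each horizontal boundary divisor, $Z$ is of the form $Z_1\times B_2$ or $B_1\times Z_2$. Then $Z$ is the preimage of a subvariety of a single $\M_S$.
\end{lemma}

\begin{proof}
It suffices to show that any two members $S\neq S'$ go to different sides for some horizontal divisor. Suppose they do not, and choose a triple in each. On a stable curve, a triple of markings determines a unique component on which it has three distinct projections. A general fibre of $\pi$ meets only horizontal boundary divisors, so along it the two triples determine the same component. Comparing the two resulting coordinates gives a morphism from the fibre to the affine variety $PGL_2$, which is locally constant. Then adding $S\cup S'$ to $\cS$ does not increase the rank, contrary to Lemma \ref{rank}.
\end{proof}

\begin{prop}\label{descent}
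The map $\pi$ has connected fibres. A nef divisor $D$ which is numerically trivial on its general fibre is a pullback from $B$.
\end{prop}

\begin{proof}
Let $X\to Y\to B$ be the Stein factorization. For a horizontal divisor, the Stein factorization of $X_1\times X_2\to B$ is a product $Y_1\times Y_2$, and it dominates $Y$. So Lemma \ref{separate} applies to each component $Z$ of the branch divisor of $Y\to B$. But $\pi_S$ is flat with reduced fibres, so $\pi^*Z$ is reduced, and there is no ramification over $Z$. By purity $Y\to B$ is \'etale. Since $B$ is simply connected, $Y=B$.

For the second statement, flattening gives birational morphisms $\mu:B'\to B$ and $\phi:X'\to X$, with $B'$ smooth and $X'$ normal, and an equidimensional lift $\pi':X'\to B'$ of $\pi$. All fibres of $\pi'$ are specializations of the general one, so the nef class $\phi^*D$ is numerically trivial on each of them. A pseudoeffective class which is trivial on all fibres of a surjection with connected fibres onto a smooth variety is numerically a pullback (cf. \cite{Le}, Theorem 1.2). Hence
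$$\phi^*D=\pi'^*(\mu^*E-G)$$
for a class $E$ on $B$ and a $\mu$-exceptional divisor $G$, with $\mu^*E-G$ nef.

By the negativity lemma (cf. \cite{KM}, Lemma 3.39), $G$ is effective with support $\mu^{-1}(Z)$, where $Z\subset B$ has codimension at least $2$. The divisor $\pi'^*G$ is numerically $\phi$-trivial, so by the same lemma it is the pullback of its image in $X$. Therefore $\pi^{-1}(Z)$ has pure codimension $1$.

The intersection of $\pi^{-1}(Z)$ with a horizontal $X_1\times X_2$ is a divisor mapping onto $Z$. A component dominating both $X_1$ and $X_2$ would meet the locus where $X_1\times X_2\to B$ is flat, and its image would have codimension at most $1$. So every component is pulled back from $X_1$ or from $X_2$, and Lemma \ref{separate} applies to each component of $Z$. As the maps $\pi_S$ are flat, $\pi^{-1}(Z)$ has codimension at least $2$. Thus $Z$ is empty and $D=\pi^*E$.
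\end{proof}

\section{\textbf{The fibres contained in the boundary}}

In this section and the next we assume the following.

\vskip 4pt
\noindent $(*)$ {\sl We have $n\geq5$, the divisor $D$ is nef with $\nu(D)=N-1$, and all its proper boundary restrictions are standard. There is a nonzero nef divisor $E=\sum b_I\Delta_I$ with $b_I\geq0$ and $E\cdot D^{N-1}=0$.}
\vskip 4pt

We put $W=D^{N-1}$ and $W_I=D^{N-2}\cdot\Delta_I$. When $D$ defines a fibration, $W$ is a multiple of the class of a fibre. The graph in the next lemma plays the role of the dual graph of a degenerate fibre. On a point, the zero class counts as big.

\begin{lemma}\label{graph}
There is a connected graph $\Gamma$ with at least one edge, whose vertices are sets $J$ with $\Delta_J$ in the support of $E$, with the following properties.
\begin{enumerate}
\item For each vertex $J$, the class $D[J]$ is big, and $\nu(D[J^c])$ is one less than the dimension of $\M_{J^c\cup x}$.
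\item Adjacent vertices $J,K$ are disjoint, the set $M=(J\cup K)^c$ is nonempty, and $D$ is big on $\Delta_J\cap\Delta_K$.
\item $W$ is a positive combination of the classes $W_J$, $J\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hodge index theorem, a product of $N-2$ nef classes defines a quadratic form on divisors with at most one positive eigenvalue.

We first claim that $E\cdot D^j\neq0$ for $j\leq N-2$. Let $A$ be ample and use the form defined by $D^{j-1}A^{N-j-1}$. For it $D$ has positive square and $E$ has nonnegative square. By induction on $j$, the class $E$ is not in its kernel. So $E$ is not orthogonal to $D$, as claimed.

Now let $q$ be the form defined by $D^{N-2}$. We have $q(D,D)=q(D,E)=0$ and $q(E,E)\geq0$, and $D$ is not in the kernel. Hence $E\cdot D^{N-2}$ is a multiple of $W$.

Each component $\Delta_J$ of $E$ has $\Delta_J\cdot W=0$. Keep those with $W_J\neq0$; by the claim there is at least one. For them $\nu(D[J])+\nu(D[J^c])=N-2$, so exactly one choice of the side $J$ satisfies (1). Join $J\neq K$ if $q(\Delta_J,\Delta_K)>0$, and let $\Gamma$ be a connected component.

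The class $W_J$ is a product of nef classes on a fibre $\mathrm{pt}\times\M_{J^c\cup x}$. So if $J$ and $K$ are joined, $\Delta_K$ cuts out a boundary divisor of $\M_{J^c\cup x}$, and $D$ is big on $\Delta_J\cap\Delta_K$. The side of $\Delta_K$ disjoint from $J$ then carries a big class, so it is $K$. This proves (2).

Let $E'=\sum_{J\in\Gamma}b_J\Delta_J$. For $J\in\Gamma$ we have $q(E',\Delta_J)=q(E,\Delta_J)=0$. Thus $q(E',E')=q(E',D)=0$, and $E'\cdot D^{N-2}=\sum b_JW_J$ is a multiple of $W$. The multiple is positive, which proves (3). Finally $q(\Delta_J,\Delta_J)=-\psi_x\cdot W_J<0$, because $\psi_x$ is big on $\M_{J^c\cup x}$ (cf. \cite{Kap}). Since $q(E',\Delta_J)=0$, every vertex has a neighbour.
\end{proof}

We call $M$ the {\sl middle} of the edge. The {\sl inner} pieces at a vertex $J$ are the pieces of $D[J]$, and the {\sl outer} pieces are those of $D[J^c]$.

For an edge $J,K$, Lemma \ref{trace} applies both to $D[J^c]$ and to $D[K^c]$. It identifies the pieces at $J$, and also the pieces at $K$, with the pieces on the three factors of $\Delta_J\cap\Delta_K$. So we can carry pieces along any walk in $\Gamma$, together with their elements, terms and coefficients. Explicitly, for an outer piece $V$ at $J$ there are two possibilities:

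\vskip 4pt
\noindent\textbf{(a)} $|V\cap K|\leq1$. The piece is outer at $K$. Its point in $K$, if any, becomes $x$. Its element $x$, if any, becomes a marking in $J$.

\noindent\textbf{(b)} $|V\setminus K|\leq1$. The piece is inner at $K$. Its element outside $K$, if any, is $x$ or a point of $M$, and it becomes $x$.
\vskip 4pt

\noindent All other elements are unchanged. Inner pieces move by the inverse of (b).

We need three relations among brackets. For a vertex $J$ and subsets $A\subset J$, $C\subset J^c$, put
$$\gamma_J(A,C)=\br{A,J\setminus A,C}=\gamma_J(A,J^c\setminus C).$$

\begin{lemma}\label{gamma}
Let $J,K$ be an edge with middle $M$, and let $A\subset J$.
\begin{enumerate}
\item If $C\subset M$ then $\gamma_J(A,C)=0$.
\item If $C\subset K$ then $\gamma_J(A,C)=\gamma_K(C,A)$.
\item Let $S$ be a maximal rigid set of $D[J^c]$ containing $x$, a point $p\in K$ and distinct points $u_1,\ldots,u_k\in M$, where $k\geq1$. Put $P=(J^c\setminus S)\cup p$. Then $K\subset P$, and if $\gamma_J(A,p)=0$ then
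$$\br{A,u_1,\ldots,u_k,p}=\br{A,u_1,\ldots,u_k,P}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The bracket in (1) can be computed from $D[K^c]$. A contributing term would be split by $J$, so there is none.

In (2) we may assume that $A$, $J\setminus A$, $C$, $K\setminus C$ are nonempty, since otherwise both sides vanish by (1). Restrict $D$ to the $\M_{0,5}$ given by these four sets and $M$. By (1), applied at $J$ and at $K$, it has degree zero on both components of a fibre of the map forgetting $M$. It is therefore pulled back from $\M_{0,4}$, and both sides of (2) equal its degree there.

For (3), note that $K$ does not split $S$, so $S\cap K=\{p\}$ and $K\subset P$. Put $S'=S\setminus x$, $O=J^c\setminus S$ and $\gamma(C)=\gamma_J(A,C)$. A term of $D[J^c]$ meeting $O$ has at most two points in $S$. Hence $\br{J,O,C}=0$ for all $C\subset S'$. By (\ref{six}) and nefness, for disjoint $C,C'\subset J^c$,
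\begin{equation}\label{spread}
\gamma(C)=\gamma(C')=\br{J,C,C'}=0\ \Longrightarrow\ \gamma(C\cup C')=\br{A,C,C'}=0 .
\end{equation}
By (1), $\gamma$ vanishes on subsets of $S'\setminus p$. Since $\br{J,S'\setminus p,p}=\br{J,O,p}=0$, we get from (\ref{spread}) that $\gamma(O)=\gamma(S')=0$. A second application gives $\gamma(O\cup C)=0$ for $C\subset S'\setminus p$. Passing to complements, $\gamma$ vanishes on all subsets of $S'$. A third application gives $\br{A,O,C}=0$ for all $C\subset S'$.

By (\ref{union}) and induction, $\br{A,O,C_1,\ldots,C_l}=0$ for all disjoint $C_i\subset S'$ and $l\geq1$. Expanding $P=O\cup p$ by (\ref{union}) finishes the proof.
\end{proof}

\section{\textbf{The markings behind a node}}

Consider a piece $V=V_0\cup x$ which contains the node, at a vertex $J$. Of the sets $J$ and $J^c$, the one disjoint from $V_0$ is its {\sl far side}. An edge along which this element $x$ becomes a marking is an {\sl exit}. We call the exit inner or outer according as $V$ is inner or outer at $J$.

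Along any other edge the set $V_0\cup x$ and its terms are unchanged, and the piece changes from inner to outer or back. The far side at the inner vertex is the union of the far side at the outer vertex and the middle.

A marking $s$ in the far side $F$ is {\sl loose} if $\br{s,F\setminus s,z}=0$ for all $z\in V_0$. This bracket is $\gamma_J(s,z)$ for an outer piece and $\gamma_J(z,s)$ for an inner one. Lemma \ref{gamma} gives two facts about it. First, it does not change along an edge which is not an exit, provided that $s$ stays on the far side. Second, for an inner piece the markings in the middle of any adjacent edge are loose.

The next lemma identifies the marking at an exit by a number which depends only on $D$.

\begin{lemma}\label{exit}
Let $J,K$ be an edge and $V=V_0\cup x$ a piece at $J$. Let $T=T_0\cup x$ be maximal among the terms of $V$. Suppose that either
\begin{enumerate}
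\item $V$ is inner and $s\in M$, or
\item $V$ is outer, the edge is an exit, and $s\in J$ is loose.
\end{enumerate}
Then $x$ becomes $s$ at $K$ if and only if $\sigma(T_0\cup s)\neq0$.
\end{lemma}

\begin{proof}
By (\ref{tight}), $T$ is maximal among all terms on its factor of $\Delta_J$.

Suppose first that $T_0\cap K=\emptyset$, as always happens in (1). Then $\sigma(T_0\cup s)$ is the sum of the coefficients of the terms of $D[K^c]$ containing $T_0\cup s$. Carried back to $J$, such a term contains $T_0\cup x$, with $s$ corresponding to $x$, so it is $T$. The sum is therefore the coefficient of $T$ if $x$ becomes $s$, and is zero otherwise.

In the remaining case $T_0=U\cup p$ with $p\in K$, $U\subset M$ and $|U|\geq2$. Let $S\supset T$ be the maximal rigid set. By Lemma \ref{gamma} (3), $\sigma(T_0\cup s)$ is the bracket of $s$, the elements of $U$, and $P$. This can be computed from $D[K^c]$. A contributing term, carried back to $J$, contains $U\cup x$ and meets $P$ in an odd number of points. It has three points in $S$, so it lies in $S$. It then contains $p$, so it is $T$, and we conclude as before.
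\end{proof}

\begin{prop}\label{runs}
Let $L_0,\ldots,L_t$ be a walk in $\Gamma$ with $t\geq1$. Suppose that an element of a piece is the marking $s$ at $L_0$ and is $x$ at $L_1,\ldots,L_t$.
\begin{enumerate}
\item The marking $s$ is on the far side at $L_1,\ldots,L_t$.
\item If the element becomes a marking $s'$ at a neighbour $L_{t+1}$ of $L_t$, then $s'=s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V=V_0\cup x$ be the piece at $L_1,\ldots,L_t$, and fix $T=T_0\cup x$ as in Lemma \ref{exit}.

By (a) and (b), $s$ is on the far side at $L_1$. If it first leaves the far side between $L_i$ and $L_{i+1}$, then $V$ is inner at $L_i$ and $s$ is in the middle of that edge. So $s$ is loose at $L_i$, and hence at $L_1$. Lemma \ref{exit} for the edge $L_1,L_0$ gives $\sigma(T_0\cup s)\neq0$. The same lemma then says that $x$ becomes $s$ at $L_{i+1}$, a contradiction. This proves (1).

For (2) we distinguish three cases, according to the types of the exits to $L_0$ and $L_{t+1}$.

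\vskip 4pt
\noindent\textbf{Case 1: one exit is inner and the other is outer.} By symmetry we may assume that the exit to $L_0$ is inner. Then $\sigma(T_0\cup s)\neq0$, and $s$ is loose at $L_1$. By (1) it is on the far side and loose at $L_t$. Lemma \ref{exit} gives $s'=s$.

\vskip 4pt
\noindent\textbf{Case 2: both exits are outer.} Each of $L_0$ and $L_{t+1}$ contains at most one point of $V_0$. Suppose first that $V_0\cap L_0\cap L_{t+1}=\emptyset$. Then each $z\in V_0$ is in the middle of one of the two exits, so $\gamma_{L_1}(s,z)=\gamma_{L_t}(s,z)=0$. Thus $s$ is loose, and Lemma \ref{exit} applied at both ends gives $s'=s$.

Now suppose that $p\in V_0\cap L_0\cap L_{t+1}$ and that $s'\neq s$. Among the terms of $V$ containing $x$, choose $T_1$ with $T_1\setminus p$ maximal, and put $U=T_1\setminus\{p,x\}$. Then $|U|\geq2$. By parity, $T_1$ is the only term of $V$ containing $U\cup x$.

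Computing from $D[L_0^c]$, we see that $\sigma(U\cup s)$ is the sum of the coefficients of the outer terms at $L_1$ which contain $U\cup x$ and whose node becomes $s$ at $L_0$. There is a similar expression at $L_t$ and $L_{t+1}$. The piece $V$ contributes the coefficient of $T_1$ to the first sum and nothing to the second. We get a contradiction by showing that the other pieces contribute equally to both.

Let $V'\neq V$ be an outer piece at $L_1$ containing $U\cup x$, whose node becomes $s$ at $L_0$. By (\ref{tight}), $p\notin V'$. The set $V\cup V'$ is rigid, so it meets $L_0$ only in $p$. Thus $V'\cap L_0=\emptyset$. Carry $V'$ along $L_1,\ldots,L_t$. It meets no outer exit on the way, since the next vertex always contains $U$. It meets no inner exit either: by Case 1 that would put $s$ in the middle, contrary to (1) for $V$. The edge $L_t,L_{t+1}$ is an outer exit for $V'$, because $U\cap L_{t+1}=\emptyset$. By the first paragraph of this case, the node of $V'$ becomes $s$ there. The same argument works in the opposite direction, so the contributions agree.

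\vskip 4pt
\noindent\textbf{Case 3: both exits are inner.} Take a shortest counterexample of this type, and write the walk as
$$J_0,\ K_1,\ J_1,\ \ldots,\ K_r,\ J_r,$$
with $V$ inner at each $K_i$. Both $\sigma(T_0\cup s)$ and $\sigma(T_0\cup s')$ are nonzero. So (1) and Lemma \ref{exit} give
$$s\in J_1\cap\cdots\cap J_r,\qquad s'\in J_0\cap\cdots\cap J_{r-1}.$$
Put $R=K_1\cap\cdots\cap K_r$. We shall find an $F$-curve on which $D$ is negative.

\vskip 4pt
\noindent{\sl Step 1. For disjoint $C_1,C_2,C_3\subset R$ we have}
\begin{multline}\label{negative}
\br{C_1,C_2,C_3\cup\{s,s'\}}\\
=\br{C_1,C_2,C_3\cup s}+\br{C_1,C_2,C_3\cup s'}-\br{C_1,C_2,C_3}.
\end{multline}

Let $C\subset R$. Parts (1) and (2) of Lemma \ref{gamma} give $\gamma_{K_1}(C,s')=\gamma_{K_r}(C,s')=0$. Apply part (3) to the edge $K_1,J_0$ and the maximal rigid set containing $\{x,s,s'\}$. We obtain a set $P\supset J_0$, independent of $C$, with $\br{C,s,s'}=\br{C,s,P}$. The right side can be computed from $D[J_0^c]$. A contributing term has at least two elements outside $K_1$, hence at most one inside. So $\br{C,s,s'}$ is additive in $C$. By (\ref{union}), both $\br{C_1,C_2,s,s'}$ and $\br{C_1,C_2,C_3,s,s'}$ vanish, and (\ref{negative}) follows.

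\vskip 4pt
\noindent{\sl Step 2. The choice of $C_1,C_2,C_3$.}

Let $\br{\ }_V$ denote brackets formed from the terms of $V$ alone. There is a partition $V_0=V_1\cup V_2\cup V_3$ with
$$\epsilon:=\br{V_1,V_2,V_3}_V=\br{V_1,V_2,x}_V\neq0 .$$
Indeed, otherwise (\ref{union}) would make every such bracket with an entry $x$ vanish, and the coefficient of $T$ is one of them.

Call an inner piece at $K_1$ {\sl stationary} if it is inner at every $K_i$ and none of its elements changes along $K_1,J_1,\ldots,K_r$. Its markings then lie in $R$. Consider tight sets $\cG$ of stationary pieces containing $V$, together with a partition
$$\textstyle\bigcup\cG=C_1\cup C_2\cup C_3\cup x,\qquad V_i\subset C_i,$$
such that $V$ is the only member of $\cG$ meeting all four parts. One example is $\{V\}$. Choose one with $\cG$ maximal, and put $R_0=C_1\cup C_2\cup C_3$.

\vskip 4pt
\noindent{\sl Step 3. An outer piece $V'$ at $J_0$ which meets $C_1$, $C_2$ and $C_3\cup s$ lies in $R_0\cup s$.}

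Suppose it does not. Having two points in $K_1$, it becomes an inner piece $V''$ at $K_1$.

If $s\in V'$, then $V''=(V'\setminus s)\cup x$ is not in $\cG$. By (\ref{tight}) it meets $R_0\cup x$ exactly in $x$, one point of $C_1$ and one point of $C_2$. It is stationary. Indeed, its node cannot become a marking at $J_i$ for $i<r$, since that marking would differ from $s\in J_i$ and give a shorter counterexample. From $J_i$ to $K_{i+1}$ it moves by (b), because it has two points in $R$.

If $s\notin V'$, then $V''\neq V$, and $V''$ meets all three sets $C_i$. It does not contain $x$: otherwise it would belong to $\cG$ by (\ref{tight}) and meet all four parts. So $V''=V'$ is not in $\cG$, and it meets $R_0\cup x$ in exactly three points. Again it is stationary. It is inner at each $K_i$ because it has three points in $R$, and it cannot acquire the node there, by (\ref{tight}) for $D[K_i]$.

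In both cases $\cG\cup\{V''\}$ is tight. Putting the new markings in $C_1$ contradicts the maximality of $\cG$.

\vskip 4pt
\noindent{\sl Step 4. Conclusion.}

Computing from $D[J_0^c]$, Step 3 gives $\br{C_1,C_2,C_3\cup s}=0$. The conditions in Step 2 are unchanged when the walk is reversed, so also $\br{C_1,C_2,C_3\cup s'}=0$.

By Step 3, a piece of $D[J_0^c]$ contributing to $\br{C_1,C_2,C_3}$ lies in $R_0\cup s$, and by parity it contains $s$. At $K_1$ it belongs to $\cG$ by (\ref{tight}) and meets all four parts, so it is $V$. Hence $\br{C_1,C_2,C_3}=\epsilon$, and $\epsilon>0$ since $D$ is nef. Now (\ref{negative}) gives $\br{C_1,C_2,C_3\cup\{s,s'\}}=-\epsilon<0$, which contradicts nefness.
\end{proof}

\section{\textbf{The fibrations of $\M_{0,n}$}}

We can now carry out the inductive step.

\begin{prop}\label{step}
A divisor $D$ satisfying $(*)$ is standard.
\end{prop}

\begin{proof}
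Fix a vertex $J$ of $\Gamma$ and a piece $V$ at $J$. If an element of $V$ is a marking at the end of some walk, we call that marking its {\sl label}. By Proposition \ref{runs} (2) the label does not depend on the walk. Only the element $x$ can be unlabelled. Let $\widetilde V\subset[n]$ be the set of labels.

Carry $V$ to any vertex $L$. By Proposition \ref{runs}, each labelled element is there either its own label, or is $x$ with its label on the far side. So the labels are distinct, and the trace of a quadruple $Q\subset\widetilde V$ lies in a piece at $L$. This implies $H_Q\cdot W_L=0$. For an inner piece it holds because $W_L$ lies in a fibre of $\Delta_L\to\M_{L\cup x}$, and for an outer piece because pieces are rigid. Lemma \ref{graph} (3) now gives
\begin{equation}\label{constant}
H_Q\cdot W=0\quad\text{for every quadruple }Q\subset\widetilde V .
\end{equation}

Suppose first that every piece has an unlabelled element. Then for an edge $J,K$, no piece moves by (a). The class on the middle factor of $\Delta_J\cap\Delta_K$ is both zero and big, so the middle is a single marking $z$. The outer pieces at $J$ and at $K$ all contain $x$ and move by (b), so none contains $z$. The map forgetting $z$ has a fibre with two components, on which $z$ moves in $\M_{J^c\cup x}$ and in $\M_{K^c\cup x}$ respectively. The divisor $D$ has degree zero on both. By Proposition \ref{descent} it is a pullback from $\M_{0,n-1}$. So $\rk D\leq N-1$, and $D$ is standard by Lemma \ref{standard}.

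Otherwise (\ref{constant}) gives a quadruple $Q_0=\{a,b,c,d\}$ with $H_{Q_0}\cdot W=0$. We start again, taking for $E$ the expression (\ref{keel}) of $H_{Q_0}$. Now every far side contains one of the pairs $\{a,b\}$, $\{c,d\}$ and is disjoint from the other. For an unlabelled element the far sides at consecutive vertices are nested, so they all contain the same pair. We give this element the label $a$ or $c$ accordingly. Its label is always on the far side, so (\ref{constant}) still holds, and now $V$ is the trace of $\widetilde V$.

Let $\cT$ consist of $Q_0$ and all the sets $\widetilde V$. The image of $\Delta_J$ under $\prod\pi_{\widetilde V}$ has dimension at least $\rk D[J]+\rk D[J^c]=N-2$. The map $\pi_{Q_0}$ is constant on $\Delta_J$ but not on $\M_{0,n}$. Hence $\rk\cT\geq N-1$.

Let $H$ be the sum of the classes $H_Q$ over all quadruples contained in members of $\cT$, so that $\nu(H)=\rk\cT$. Since $(D+H)\cdot W=0$, the class $D+H$ is not big. Expanding $(D+H)^N=0$ gives $H^N=D\cdot H^{N-1}=0$. So $\rk\cT=N-1$, and $D$ has degree zero on the general fibre of $\pi_\cS$, where $\cS$ is the admissible family attached to $\cT$ by Lemma \ref{rank}. By Proposition \ref{descent}, $D$ is a pullback under $\pi_\cS$. Therefore $\rk D\leq N-1$ and $D$ is standard.
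\end{proof}

To pass from divisors to morphisms, let $f$ be a fibration such that the pullback of an ample divisor is standard, say $\sum\pi_S^*D_S$. Numerical and linear equivalence agree on $\M_{0,n}$, and $\pi_\cS$ has connected fibres. So each $D_S$ is semiample and big, and $f$ is the composition of $\pi_\cS$ with the product of the birational morphisms which they define. Thus $f$ is standard.

\vskip 4pt
\noindent\emph{Proof of Theorem \ref{reduction}}. Among the nonstandard boundary restrictions of the given divisor, choose one, $D$, with the least number $m$ of markings. Then $m\geq5$, all proper boundary restrictions of $D$ are standard, and $\nu(D)<\rk D\leq m-3$.

Suppose that $\nu(D)\leq m-5$. We add positive multiples of classes $H_Q$ to $D$, one at a time, choosing them so small that no term disappears. Each addition increases $\nu$ by at most $1$, since $H_Q^2=0$. First add quadruples which increase the rank, until it is $m-3$. At that point we still have $\nu\leq m-4$. Since the sum of all the $H_Q$ is big, we can then continue until we reach a divisor $D'$ with
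$$\nu(D')=m-4,\qquad\rk D'=m-3 .$$
A boundary restriction of $H_Q$ is zero or a class of the same kind. So by Lemma \ref{standard} the proper boundary restrictions of $D'$ are standard. At least one $H_Q$ was added, and $D'^{\,m-3}=0$ gives $H_Q\cdot D'^{\,m-4}=0$ for it. Thus $D'$ satisfies $(*)$ and is not standard, contrary to Proposition \ref{step}.

Hence $\nu(D)=m-4$. Proposition \ref{step} now shows that $E\cdot D^{m-4}>0$ for every nonzero nef effective boundary $E$. In particular $D$ itself is not an effective boundary. All nef divisors are effective boundaries for $m\leq6$ (cf. \cite{FG}), for $m=7$ (cf. \cite{La}) and for $m=8$ (cf. \cite{FM}, Theorem 1.3). So $m\geq9$.

If we began with a nonstandard fibration, then $D$ is semiample, and it defines a fibration by curves on whose general fibre no cross-ratio is constant. Conversely, a standard fibration by curves of $\M_{0,m}$, $m\geq5$, has a nonempty family $\cS$, and the cross-ratios within its members are constant on the general fibre.
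\hfill$\Box$

\vskip 4pt
\noindent\emph{Proof of Theorems \ref{main} and \ref{small}}. By Theorem \ref{reduction}, a nonstandard nef divisor has a boundary restriction which is not an effective boundary, has at least $9$ markings, and has numerical dimension at least $5$. Numerical dimension does not increase under restriction. So each of the hypotheses of the two theorems excludes this.
\hfill$\Box$

\vskip 6pt
\noindent\textbf{Remark.} Let $D=\sum d_T\lambda_T$ be as in Theorem \ref{main} or Theorem \ref{small}. Lemmas \ref{rank} and \ref{standard} give
$$\nu(D)=\min\ \sum_i\Bigl(\Bigl|\bigcup_{T\in\cT_i}T\Bigr|-3\Bigr),$$
where the minimum is over all partitions $\{\cT_i\}$ of $\{T:d_T\neq0\}$. For rational $D$ this number is also the Iitaka dimension. When $n=6$, the nonempty admissible families of rank at most $2$ consist of one set of size $4$ or $5$, or of two quadruples sharing two points. This is the list of \cite{FG}, Theorem 3.

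\end{document}
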